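\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,margin=2.84truecm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title[Short proofs of the mean-to-max bounds]{Short proofs of the mean-to-max bounds for the torsion and distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briani and Bucur proved that the mean-to-max ratio of the $p$-torsion function stays away from $1$ when $p$ exceeds the dimension, and that for $p=+\infty$ its supremum over planar sets is the honeycomb constant $\frac13+\frac{\ln 3}{4}$. We give short proofs of both theorems. The first follows by comparing two estimates on a boundary layer. The second comes down to one application of the Cauchy--Schwarz inequality, which handles all triangles at once.
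\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper $\Om\subset\R^N$, $N\ge1$, is an open set with $0<|\Om|<+\infty$. It need not be bounded, connected or regular. For $1<p<+\infty$, its $p$-torsion function is the unique $w=w_{p,\Om}\in W^{1,p}_0(\Om)$ such that
\begin{equation}\label{pde}
\int_\Om|\nabla w|^{p-2}\nabla w\cdot\nabla\psi\,dx=\int_\Om\psi\,dx
\qquad\text{for all }\psi\in W^{1,p}_0(\Om).
\end{equation}
For $p=+\infty$ its role is played by the distance function $d(x)=d(x,\Om^c)$, whose maximum is the inradius $\rho(\Om)$. The \emph{mean-to-max ratios}, or \emph{efficiencies}, of these functions are
$$
\Phi_p(\Om)=\frac{\int_\Om w_{p,\Om}\,dx}{|\Om|\,\|w_{p,\Om}\|_{L^\infty(\Om)}},
\qquad
\Phi_\infty(\Om)=\frac{\int_\Om d(x)\,dx}{|\Om|\,\rho(\Om)}.
$$

Henrot, Lucardesi and Philippin \cite{HLP} showed by homogenization that $\sup\Phi_2=1$ when $N\ge2$, and their method extends to $1<p\le N$, see \cite{BB}. It breaks down for $p>N$, where points have positive capacity. Answering questions raised in \cite{BBP}, Briani and Bucur \cite{BB} proved that in this range the supremum is smaller than $1$, and they computed it for $N=2$, $p=+\infty$. Our aim is to give simpler proofs of these two results.

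For $N<p<+\infty$, the argument of \cite{BB} shows that $w_{p,\Om}$ is far from its mean on a fixed proportion of $\Om$, and concludes by convexity. To find this proportion, it sorts the balls of a Vitali covering into four classes, which are treated by barriers, further coverings, a local $L^\infty$ estimate and Morrey's inequality. We keep the convexity step and replace the rest by a comparison of two exponents. Once the mean is normalized, the boundary layer of width $t$ fills a proportion of $\Om$ at least of order $t^N$. The part of this layer where $w_{p,\Om}\ge\frac12$ fills a proportion at most of order $t^p$. Both estimates are classical in nature. The first rests on a lemma of Kneser \cite{Kn} on parallel sets (see also \cite{St}), and the second is a weak form of the Hardy inequality for $p>N$ (see \cite{Le,Ha}). We prove both in a few lines.

For the planar result, the idea of summing a sharp inequality for triangles over the Delaunay triangulation of a set of grid points is due to \cite{BB}, and we keep it. There, the inequality is obtained by removing obtuse triangles through reflections, computing the energy on six right triangles, and maximizing the resulting transcendental expression by Lagrange multipliers and two calculus lemmas. The summation requires an approximation of $\Om$ by unions of squares and three lemmas on the position of the triangles. The recent work of Bucur, Buttazzo and de Villeroch\'e \cite{BBV} on perforated domains follows the same geometric strategy, and we know of no other proof.

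We also cut a triangle into six pieces, but around the center of its \emph{smallest enclosing disc}, and we average the \emph{squares} of the distances before integrating. No reflection is needed and nothing is left to optimize. Moreover, we triangulate all the grid points lying outside $\Om$ or close to its boundary. Every circumscribed disc that matters then lies in $\Om$, so the domain does not have to be approximated.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{spre} collects the classical tools. In Section \ref{ssuper} we prove the following result, which is \cite[Theorem 1.1]{BB}.

\begin{theo}\label{main1}
If $N<p\le+\infty$, there is a constant $c(N,p)<1$ such that $\Phi_p(\Om)\le c(N,p)$ for every open set $\Om\subset\R^N$ with $0<|\Om|<+\infty$.
\end{theo}

The proof gives $c(N,\infty)=N/(N+1)$. For finite $p$ it gives, as in \cite{BB}, the stronger bound
\begin{equation}\label{strong}
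\Psi_p(\Om):=\left(\frac1{|\Om|}\int_\Om w_{p,\Om}\,dx\right)
\left(\frac1{|\Om|}\int_\Om w_{p,\Om}^p\,dx\right)^{-1/p}\le c(N,p)<1.
\end{equation}

Section \ref{shex} is independent of Section \ref{ssuper} and proves \cite[Theorem 1.2]{BB}. We denote by $Z$ the set of centers of a tiling of the plane by regular hexagons of side $1$ (see Remark \ref{centers} about the wording in \cite{BB}).

\begin{theo}\label{main2}
Every open set $\Om\subset\R^2$ with $0<|\Om|<+\infty$ satisfies
$$
\Phi_\infty(\Om)\le c_H:=\frac13+\frac{\ln3}{4}
\qquad\text{and}\qquad
\lim_{\eps\to0^+}\Phi_\infty(\Om\setminus\eps Z)=c_H.
$$
In particular, the supremum of $\Phi_\infty$ over such sets equals $c_H$.
\end{theo}

Section \ref{srem} contains two consequences of the proofs.

\section{Preliminaries}\label{spre}

Testing \eqref{pde} with the negative part of $w$ shows that $w\ge0$, and testing with $w$ gives
\begin{equation}\label{energy}
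\int_\Om|\nabla w|^p\,dx=\int_\Om w\,dx>0.
\end{equation}
We also have $w_{p,a\Om}(ax)=a^{p/(p-1)}w_{p,\Om}(x)$ for $a>0$.

The function $d$ is $1$-Lipschitz on $\R^N$. For $\eps>0$ the set $\{d\ge\eps\}$ is compact, since otherwise $\Om$ would contain infinitely many disjoint balls of radius $\eps$. Hence $(d-\eps)^+\in W^{1,p}_0(\Om)$.

We use the standard fact that an $\ell$-Lipschitz map from a subset of $\R^N$ into $\R^N$ multiplies outer Lebesgue measure by at most $\ell^N$. We quote only two other results, both of which are also used in \cite{BB}. For the first see \cite{EG}, and for the second see \cite{De}.

\begin{lemm}[Morrey inequality]\label{morrey}
For $N<p<+\infty$ there is $C=C(N,p)$ such that, if $u\in C^1(\R^N)$, $t>0$ and $|x-y|\le t$, then
$$
|u(x)-u(y)|^p\le \frac{C\,t^p}{|B(x,t)|}\int_{B(x,t)}|\nabla u|^p\,dz.
$$
\end{lemm}

\begin{lemm}[Delaunay triangulation]\label{delaunay}
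Let $S\subset\R^2$. Assume that the distances between distinct points of $S$ are bounded away from zero, and that the radii of the open discs disjoint from $S$ are bounded. Then the plane is a union of countably many triangles with disjoint interiors and vertices in $S$, whose open circumscribed discs are disjoint from $S$.
\end{lemm}

No general position assumption is needed here: a Delaunay cell with more than three vertices is an inscribed polygon, which one cuts along diagonals.

\section{Proof of Theorem \ref{main1}: exponents above the dimension}\label{ssuper}

For $t>0$ we consider the boundary layer
$$
L_t=\{x\in\Om:\ d(x)\le t\}.
$$
The next lemma is a special case of Kneser's inequality \cite{Kn,St}.

\begin{lemm}\label{kneser}
If $0<t\le s$, then $|L_t|\ge(t/s)^N|L_s|$.
\end{lemm}

\begin{proof}
Put $\theta=t/s$. For each $x\in L_s$ choose a point $x^*\in\Om^c$ nearest to $x$, and set $T(x)=\theta x+(1-\theta)x^*$. The point $T(x)$ lies in $B(x,d(x))\subset\Om$ and within distance $t$ of $x^*$, so $T(L_s)\subset L_t$. Adding the inequalities $|x-x^*|^2\le|x-y^*|^2$ and $|y-y^*|^2\le|y-x^*|^2$ gives $(x^*-y^*)\cdot(x-y)\ge0$. Therefore
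$$
(T(x)-T(y))\cdot(x-y)\ge\theta|x-y|^2\qquad\text{for all }x,y\in L_s.
$$
Thus $T$ is injective and its inverse is $\theta^{-1}$-Lipschitz, whence $|L_s|\le\theta^{-N}|L_t|$.
\end{proof}

\begin{lemm}\label{key}
Let $N<p<+\infty$. There is $\kappa=\kappa(N,p)>0$ such that, if $w=w_{p,\Om}$ has mean $1$ on $\Om$, then
$$
|\{x\in\Om:\ w(x)<1/2\}|\ge\kappa|\Om|.
$$
\end{lemm}

\begin{proof}
By \eqref{energy} we have $\int_\Om|\nabla w|^p\,dx=|\Om|$. Let $0<t\le2$.

\smallskip
\noindent{\bf Step 1:} \emph{the layer is not too small.} Testing \eqref{pde} with $(d-\eps)^+$ and using H\"older's inequality, we get
$$
\int_\Om(d-\eps)^+dx\le\int_\Om|\nabla w|^{p-1}dx\le|\Om|.
$$
Letting $\eps\to0$ gives $\int_\Om d(x)\,dx\le|\Om|$, hence $|L_2|\ge|\Om|/2$. By Lemma \ref{kneser},
\begin{equation}\label{lower}
|L_t|\ge2^{-N-1}t^N|\Om|.
\end{equation}

\noindent{\bf Step 2:} \emph{$w$ is small on most of the layer.} Let $u\in C_c^\infty(\Om)$. Every $x\in L_t$ is within distance $t$ of a zero of $u$. Lemma \ref{morrey} and Fubini's theorem then give
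$$
\int_{L_t}|u|^p\,dx\le\int_{\R^N}\frac{Ct^p}{|B(x,t)|}\int_{B(x,t)}|\nabla u|^p\,dz\,dx
=Ct^p\int_\Om|\nabla u|^p\,dz.
$$
By density this holds for $u=w$, and so
\begin{equation}\label{upper}
|L_t\cap\{w\ge1/2\}|\le2^pCt^p|\Om|.
\end{equation}
Since $p>N$, we can fix $t=t(N,p)$ so small that $\kappa:=2^{-N-1}t^N-2^pCt^p$ is positive. Subtracting \eqref{upper} from \eqref{lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $p<+\infty$. The ratios $\Phi_p\le\Psi_p$ are invariant under dilations, so we may assume that $w$ has mean $1$. The function $\varphi(s)=s^p-1-p(s-1)$ is nonnegative on $[0,+\infty)$, and $\varphi\ge\varphi(1/2)>0$ on $[0,1/2]$. By Lemma \ref{key},
$$
\Psi_p(\Om)^{-p}=\frac1{|\Om|}\int_\Om w^p\,dx
=1+\frac1{|\Om|}\int_\Om\varphi(w)\,dx\ge1+\kappa\,\varphi(1/2).
$$
This proves \eqref{strong}, and the theorem for finite $p$.

Let $p=+\infty$ and $\rho=\rho(\Om)$. Since $L_\rho=\Om$, Lemma \ref{kneser} gives
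\[
\int_\Om d(x)\,dx=\int_0^\rho\big(|\Om|-|L_t|\big)\,dt
\le|\Om|\int_0^\rho\Big(1-\frac{t^N}{\rho^N}\Big)dt=\frac N{N+1}\,\rho\,|\Om|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main2}: the honeycomb constant}\label{shex}

For a triangle $\Delta$, we write $V(\Delta)$ for its set of vertices and $r(\Delta)$ for its circumradius. We begin with a direct proof of the inequality for triangles found in \cite{BB}.

\begin{prop}\label{triangle}
Every triangle $\Delta$ satisfies
$$
\int_\Delta d(x,V(\Delta))\,dx\le c_H\,r(\Delta)\,|\Delta|,
$$
with equality if $\Delta$ is equilateral.
\end{prop}

\begin{proof}
Let $A_1,A_2,A_3$ be the vertices. The smallest closed disc containing $\Delta$ is the circumscribed one if $\Delta$ is acute, and otherwise has the longest side as a diameter. After a translation and a dilation, it is the unit disc centered at the origin $O$. Then $r(\Delta)\ge1$, $|A_k|\le1$ and $O\in\Delta$. The barycentric coordinates $m_1,m_2,m_3\ge0$ of $O$ satisfy
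$$
\sum_km_k=1,\qquad\sum_km_kA_k=0,\qquad\sum_km_k|A_k|^2=1.
$$
The last equality holds because a vertex that is not on the unit circle is opposite to a diameter, and so has weight zero.

Whenever $\{i,j,k\}=\{1,2,3\}$, let $M_k=(A_i+A_j)/2$. With $H=A_1+A_2+A_3$ we have $2M_k=H-A_k$, and therefore
\begin{equation}\label{mid}
\sum_km_k|M_k|^2=\frac14\sum_km_k|H-A_k|^2=\frac{|H|^2+1}4\ge\frac14.
\end{equation}

Cut $\Delta$ into the six triangles $T_{ik}=A_iOM_k$, $i\ne k$, of areas $|T_{ik}|=m_k|\Delta|/2$ (two of them may be degenerate). On $T_{ik}$ we bound $d(x,V(\Delta))$ by $|x-A_i|$. The parametrization $x=A_i+\tau(sM_k-A_i)$, $s,\tau\in[0,1]$, has Jacobian $2\tau|T_{ik}|$, so
$$
\int_{T_{ik}}|x-A_i|\,dx=\frac23|T_{ik}|\int_0^1|A_i-sM_k|\,ds.
$$
Summing over the six triangles, we obtain
\begin{equation}\label{six}
\frac1{|\Delta|}\int_\Delta d(x,V(\Delta))\,dx\le\frac23\int_0^1f(s)\,ds,
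\qquad f(s)=\sum_k\frac{m_k}2\big(|A_i-sM_k|+|A_j-sM_k|\big).
\end{equation}
The six weights in $f$ add up to $1$. We use in turn the Cauchy--Schwarz inequality, the relations $A_i+A_j=2M_k$ and $|A_i|,|A_j|\le1$, and \eqref{mid}. For $0\le s\le1$ this gives
\begin{align*}
f(s)^2&\le\sum_k\frac{m_k}2\big(|A_i-sM_k|^2+|A_j-sM_k|^2\big)\\
&\le1-s(2-s)\sum_km_k|M_k|^2
\le1-\frac{s(2-s)}4=\frac{3+(1-s)^2}4.
\end{align*}
Hence the mean in \eqref{six} is at most
$$
\frac13\int_0^1\sqrt{3+u^2}\,du
=\frac16\Big[u\sqrt{3+u^2}+3\ln\big(u+\sqrt{3+u^2}\big)\Big]_0^1=c_H\le c_H\,r(\Delta).
$$

If $\Delta$ is equilateral, then $r(\Delta)=|A_k|=1$ and $H=0$, the six lengths $|A_i-sM_k|$ coincide, and $A_i$ is a nearest vertex for every point of $T_{ik}$. All the inequalities above are then equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
{\bf Step 1:} \emph{the upper bound.} Fix $\eps>0$ and let
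$$
S=\{z\in\eps\Z^2:\ d(z)<2\eps\}.
$$
This set includes all the grid points outside $\Om$. We claim that \emph{every open disc $B$ of radius at least $\eps$ which is disjoint from $S$ is contained in $\Om$}. Indeed, any $y\in B$ belongs to an open disc $B'\subset B$ of radius $\eps$, and $B'$ contains a point $z\in\eps\Z^2$. As $z\notin S$, we have $|y-z|<2\eps\le d(z)$, so $y\in\Om$.

In particular, the discs disjoint from $S$ have radius at most $\max\{\eps,\rho(\Om)\}$, and Lemma \ref{delaunay} applies. On each of the triangles $\Delta$ it provides, since $V(\Delta)\subset S$, we have
$$
d(x)\le d(x,V(\Delta))+2\eps.
$$
If $r(\Delta)<\eps$, this gives $d\le4\eps$ on $\Delta$. If $r(\Delta)\ge\eps$, the claim shows that the open circumscribed disc lies in $\Om$. In that case the interior of $\Delta$ lies in $\Om$ and $r(\Delta)\le\rho(\Om)$. By Proposition \ref{triangle},
$$
\int_\Om(d-4\eps)^+dx\le\sum_{r(\Delta)\ge\eps}\int_\Delta d(x,V(\Delta))\,dx
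\le c_H\,\rho(\Om)\sum_{r(\Delta)\ge\eps}|\Delta|\le c_H\,\rho(\Om)\,|\Om|.
$$
Letting $\eps\to0$, we get $\Phi_\infty(\Om)\le c_H$.

\smallskip
\noindent{\bf Step 2:} \emph{the limit.} Let $\Om_\eps=\Om\setminus\eps Z$, an open set of measure $|\Om|$. The points of $\eps Z$ are the vertices of a tiling by equilateral triangles of circumradius $\eps$ and side $\sqrt3\,\eps$. On each such triangle $\Delta$ we have $d(x,\eps Z)=d(x,V(\Delta))\le\eps$, so $\rho(\Om_\eps)\le\eps$. If $\Delta$ meets $\{d>3\eps\}$, then $d>\eps$ on $\Delta$, and so $d(x,\Om_\eps^c)=d(x,V(\Delta))$ there. These triangles cover $\{d>3\eps\}$. Step 1 and the equality case of Proposition \ref{triangle} therefore give
$$
c_H\ge\Phi_\infty(\Om_\eps)\ge c_H\,\frac{|\{d>3\eps\}|}{|\Om|},
$$
and the right-hand side tends to $c_H$ as $\eps\to0$.
\end{proof}

\begin{rem}\label{centers}
The statement of Theorem 1.2 in the preprint \cite{BB} speaks of removing the \emph{vertices} of the hexagons. The construction in its proof removes their \emph{centers}, and this is also how the result is reported in \cite{BBV}. The centers are the correct reading. The Voronoi cells of the vertices are equilateral triangles, and removing the vertices leads to the smaller limit $\frac13\int_0^1\sqrt{1+3u^2}\,du\approx0.460$, while $c_H\approx0.608$.
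\end{rem}

\section{Further remarks and consequences}\label{srem}

Since we proved \eqref{strong}, we also recover the application given in \cite{BB}, by the same deduction. Let $T_p(\Om)=(\int_\Om w_{p,\Om}\,dx)^{p-1}$, and let $\lambda_p(\Om)$ be the infimum of $\int_\Om|\nabla u|^p\,dx/\int_\Om|u|^p\,dx$ over $W^{1,p}_0(\Om)\setminus\{0\}$.

\begin{coro}
If $N<p<+\infty$, then $\lambda_p(\Om)\,T_p(\Om)\,|\Om|^{1-p}\le c(N,p)^p<1$.
\end{coro}

\begin{proof}
Taking $u=w$ and using \eqref{energy}, we get $\lambda_p(\Om)\le\int_\Om w\,dx/\int_\Om w^p\,dx$. The left-hand side is thus at most $\Psi_p(\Om)^p$, and \eqref{strong} applies.
\end{proof}

\begin{rem}
The argument of Section \ref{shex} applies to $d^q$ for every $0<q\le2$. In \eqref{six} the distances are raised to the power $q$ and the factor $2/3$ becomes $2/(q+2)$. The Cauchy--Schwarz inequality is replaced by Jensen's inequality for the increasing concave function $t\mapsto t^{q/2}$. For planar sets this gives
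$$
\frac1{|\Om|}\int_\Om d(x)^q\,dx\le\rho(\Om)^q\,\frac{2^{1-q}}{q+2}\int_0^1(3+u^2)^{q/2}\,du,
$$
and the sets $\Om\setminus\eps Z$ show again that the constant is sharp. For $q=2$ it equals $5/12$.
\end{rem}

\end{document}
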